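\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\dTop}{\mathbf{dTop}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Nec}{\mathbf{Nec}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathcal N}
\newcommand{\m}{\mathbf m}
\newcommand{\ox}{\otimes}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newcommand{\proof}{\noindent{\sc Proof: }}
\def\endproof{~\hfill$\Box$\vskip 10pt}

\title{A Quillen model structure for higher directed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

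\begin{document}
\maketitle

\begin{abstract}
An $n$-directed space is a filtered topological space equipped with $n$ classes of paths. A Quillen model structure on the category of $n$-directed spaces is constructed, in which every object is fibrant, and it is shown to be Quillen equivalent to the model category of $n$-fold Segal spaces. It follows that $(\infty,n)$-categories are precisely $n$-directed spaces up to Dwyer--Kan equivalence, and that weak $n$-categories are precisely the directed $n$-types. This is a directed form of the homotopy hypothesis, valid in every dimension.
\end{abstract}

The homotopy hypothesis identifies higher groupoids with spaces. It accounts for only a corner of higher category theory, since the cells which one meets in practice are seldom invertible. Lack \cite{Lack} set out the picture to be expected in each dimension $n$: a model category of $n$-dimensional categories, containing a model category of groupoids which is equivalent to homotopy $n$-types. He established this picture for $n=3$, using Gray-categories. His conjecture about tricategories was proved by Ferrer \cite{Ferrer}, and a proof of Grothendieck's globular form of the homotopy hypothesis has recently been announced in all dimensions \cite{OpenAI}. In these results only the groupoids have a topological counterpart. The aim of this paper is to give a topological counterpart to the categories themselves.

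A bare space will not do, since passing to the classifying space inverts every cell. In dimension $1$ the natural remedy is to record which paths may be travelled. This is the idea behind the directed spaces of Grandis \cite{Grandis}, and the expectation that such spaces should model $(\infty,1)$-categories has come to be called the \emph{directed homotopy hypothesis} \cite{Porter,DGG}. The published results closest to ours are those of Gaucher \cite{Gaucher-multi,Gaucher-Moore}. He equips a space with a set of distinguished points and a set of paths between them, and compares the resulting model category with topologically enriched categories without identities.

For $n\ge2$ I know of no corresponding statement in the literature. One might expect to have to record which squares, cubes, and so on are directed. In fact paths are enough, provided that there are $n$ kinds of them. In the standard cube, a \emph{$j$-path} moves forward in the $j$th coordinate, moves freely in the earlier coordinates, and does not move in the later ones. An \emph{$n$-directed space} is a filtered space $X^0\subseteq\dots\subseteq X^n=X$ with a class of $j$-paths for each $1\le j\le n$. Its $k$-cells are the maps from the $k$-cube which respect this structure and have globular boundary. They form an $n$-fold Segal space $\Pi X$, and our main result is the following.

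\medskip\noindent{\bf Theorem.} {\it For each $n\ge0$, the category $\dTop_n$ of $n$-directed spaces has a cofibrantly generated model structure in which every object is fibrant, and $\Pi$ is the right adjoint part of a Quillen equivalence with the model category of $n$-fold Segal spaces. The localization of $\dTop_n$ at the Dwyer--Kan equivalences is the $\infty$-category of $(\infty,n)$-categories.}
\medskip

For $n=0$ this is the classical equivalence between topological spaces and simplicial sets. In general the space underlying a cofibrant $X$ is the classifying space of $\Pi X$. The theorem therefore says that a higher category can be recovered, together with all functors out of it, from a suitable model of its classifying space with directions marked on it. The weakness of composition is supplied by the topology. For example, two $2$-cells placed side by side may be traversed at independent speeds. Traversing first one and then the other gives the two composites which a Gray-category distinguishes, and varying the speeds gives the isomorphism between them.

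The difficulty is to find the cells of a space which has been built by attaching cells. One cannot subdivide, as in the van Kampen theorem, because the pieces of a globe are not globes. Instead we regard an $n$-cell as a directed path of $(n-1)$-dimensional slices. This leads to an induction in which the top dimension is treated by the theory of necklaces, and the lower dimensions by applying the theorem to a simplicial $(n-1)$-directed space.

Several of the ingredients have precedents. Filtered spaces are the basis of the work of Brown and Higgins on strict higher groupoids \cite{BH}. A category with several distinguished classes of arrows can present an $(\infty,n)$-category, by Barwick and Kan \cite{BK}. Maps whose $j$th coordinate depends only on the coordinates from the $j$th onwards are central to the manifold diagrams of Dorn and Douglas \cite{DD} and Heidemann \cite{Heidemann}. The use of strictly directed paths, and the decomposition of a path space according to ordered partitions, come from the work of Raussen \cite{Raussen} and Ziemia\'nski \cite{Ziemianski} on precubical sets. The model structure is obtained by Quillen's path object argument, as in \cite{Lack}.

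The paper is arranged as follows. Section~\ref{sect:background} collects the results which we quote. Section~\ref{sect:main} describes the model structure and states the main theorems, and Section~\ref{sect:proof} verifies the model category axioms. The Quillen equivalence is proved in the next two sections: Section~\ref{sect:generators} deals with adjoining generators, and Section~\ref{sect:relations} with imposing relations. Section~\ref{sect:localization} derives the statements about $(\infty,n)$-categories and weak $n$-categories.

\section{Background}\label{sect:background}

\subsection{Iterated Segal spaces}

We write $\mathcal S$ for the $\infty$-category of spaces. An \emph{$n$-fold Segal space} \cite{Barwick} is a functor $A:(\Delta^\op)^n\to\mathcal S$ which satisfies the Segal condition in each variable, and for which each $A_{m_1,\dots,m_{j-1},0,\bullet,\dots,\bullet}$ is constant. These form an $\infty$-category $\Seg_n$. It is presented by a left Bousfield localization $\mathcal M_n$ of the projective model structure on functors from $(\Delta^\op)^n$ to simplicial sets. No completeness condition is imposed until Section~\ref{sect:localization}; the objects of $\Seg_n$ are the flagged $(\infty,n)$-categories of \cite{AF}.

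The space of \emph{$k$-cells} of $A$ is $A_{(k)}=A_{1,\dots,1,0,\dots,0}$, with $k$ ones. The space of possible boundaries of $k$-cells is defined by $\partial_0A=1$ and $\partial_{k+1}A=A_{(k)}\times_{\partial_kA}A_{(k)}$. We write $G_k$ and $\partial G_k$ for the objects which corepresent $A_{(k)}$ and $\partial_kA$. A map in $\Seg_n$ is an equivalence if it is one on $k$-cells for all $k$.

We use the \emph{last} variable to regard $A\in\Seg_n$ as a simplicial object in $\Seg_{n-1}$. Evaluation at $0$ gives $r:\Seg_n\to\Seg_{n-1}$, whose left adjoint $i$ forms the constant simplicial object. Call a simplicial object $Y$ in $\Seg_{n-1}$ \emph{reduced} if $rY_\bullet$ is constant; for $n=1$ this is no condition. For such a $Y$ and for $\omega\in\partial_{n-1}Y_0$, the $(n-1)$-cells of $Y_q$ with boundary $\omega$ are the $q$-simplices of a simplicial space $Y^\omega$.

Let $L$ be the reflection of simplicial spaces into Segal spaces. The maps which it inverts, the \emph{$L$-equivalences}, are closed under colimits, and under finite products by \cite[Theorem~7.1]{Rezk}.

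\begin{lemma}\label{lem:fibrewise}
Let $Y\to V$ be a map of reduced simplicial objects in $\Seg_{n-1}$, which is inverted by $r$ if $n>1$. Suppose that each $Y^\omega\to V^\omega$ is an $L$-equivalence. Then $\Map(V,W)\to\Map(Y,W)$ is an equivalence for every $W\in\Seg_n$.
\end{lemma}

\proof
Fix $\m=(m_1,\dots,m_{n-1})$. Since $W_{\m,\bullet}$ is a Segal space, it suffices to show that $Y_{\m,\bullet}\to V_{\m,\bullet}$ is an $L$-equivalence. If some $m_j$ is zero, it is an equivalence. Otherwise the Segal conditions identify a point of $Y_{\m,q}$ with a grid of $m_1\cdots m_{n-1}$ cells of dimension $n-1$ in $Y_q$. The space of boundaries for such grids depends only on $rY$, and so not on $q$. Over each point of this space our map is a finite product of maps $Y^\omega\to V^\omega$. It is therefore a colimit of $L$-equivalences.
\endproof

\subsection{Necklaces}

A \emph{necklace} \cite{DS} is a simplicial set $N=\Delta[m_1]\vee\dots\vee\Delta[m_r]$, obtained by joining simplices last vertex to first vertex. The simplices are its \emph{beads}, their first and last vertices are its \emph{joints}, and the edges between consecutive vertices are its \emph{steps}. Necklaces and the maps preserving the two end vertices form a category $\Nec$. Given such a map $N'\to N$, each step of $N$ is spanned by the image of exactly one step of $N'$, and each joint of $N$ is the image of a joint of $N'$. We need the following theorem of Barkan and Steinebrunner \cite[Theorem~A]{BS}.

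\begin{theorem}\label{thm:necklace}
For a simplicial space $F$ we have $(LF)_0\simeq F_0$ and, naturally in $F$,
$$(LF)_1\simeq\colim_{N\in\Nec^\op}F_N,\qquad F_N=F_{m_1}\times_{F_0}\dots\times_{F_0}F_{m_r}.$$
The unit $F_1\to(LF)_1$ is the inclusion of the term $N=\Delta[1]$.
\end{theorem}

\subsection{Open covers}

We use Lurie's form of the van Kampen theorem \cite[Theorem~A.3.1]{HA}.

\begin{theorem}\label{thm:cover}
Let $\lambda\mapsto W_\lambda$ be an order-preserving map from a poset to the open subsets of a topological space $W$. Suppose that for each $w\in W$ the poset $\{\lambda\mid w\in W_\lambda\}$ is weakly contractible. Then $W$ is the homotopy colimit of the $W_\lambda$.
\end{theorem}

\section{The model structure on $\dTop_n$}\label{sect:main}

A \emph{path} is a continuous map defined on a compact interval of positive length. An \emph{$n$-directed space} is a topological space $X$, with subsets
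$$X^0\subseteq X^1\subseteq\dots\subseteq X^n=X$$
called its \emph{skeleta}, and for each $1\le j\le n$ a set of paths called \emph{$j$-paths}. These are subject to two axioms.
\begin{enumerate}[(D1)]
\item The composite of a $j$-path with a strictly increasing path in its domain is a $j$-path.
\item A path $\gamma$ is a $j$-path provided that each $t$ with $\gamma(t)\notin X^{j-1}$ has a neighbourhood on which $\gamma$ restricts to a $j$-path.
\end{enumerate}
Thus every path in $X^{j-1}$ is a $j$-path, and elsewhere being a $j$-path is a local matter. A \emph{directed map} is a continuous map preserving the skeleta and the $j$-paths. We obtain a category $\dTop_n$, with $\dTop_0=\Top$. The axioms are stable under inverse images and intersections of structures. So $\dTop_n$ is complete and cocomplete, and its limits and colimits are formed as in $\Top$, with the induced or generated structure.

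For a compact polyhedron $K$, let $K\ox X$ be $K\times X$ with the structure generated by the subspaces $\{\kappa\}\times X$. Let $X^K$ be the function space, with skeleta and $j$-paths defined pointwise. Directed maps $K\ox B\to X$ and $B\to X^K$ both amount to continuous families of directed maps $B\to X$ indexed by $K$. Families indexed by simplices form a Kan complex $\Map(B,X)$.

Put $I=[0,1]$, and write $\cl t$ for the point of $I$ nearest to a real number $t$. We use the coordinates
$$\Delta^m=\{u\mid 1\ge u_1\ge\dots\ge u_m\ge0\},$$
in which the vertex $v_l$ has $l$ ones followed by zeros. A path in $\Delta^m$ is \emph{strict} if each coordinate is non-decreasing, and is strictly increasing while it lies in $(0,1)$. Simplicial operators preserve strict paths, since each coordinate of the image of $u$ is $0$, $1$, or a coordinate of $u$.

For $\m=(m_1,\dots,m_n)$ let $\Delta^\m=\Delta^{m_1}\times\dots\times\Delta^{m_n}$, with points $x=(x_1,\dots,x_n)$. A \emph{$j$-path} in $\Delta^\m$ is a path for which $x_j$ is strict and $x_{j+1},\dots,x_n$ are constant. A continuous $f:\Delta^\m\to X$ is \emph{directed} if
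\begin{enumerate}[(i)]
\item it sends $j$-paths to $j$-paths, for each $j$;
\item whenever $x_j$ is a vertex, $f(x)$ lies in $X^{j-1}$ and is independent of $x_{j+1},\dots,x_n$.
\end{enumerate}
Such maps are corepresented by an $n$-directed space $D^\m$. Its underlying space is the realization of a quotient of a representable multisimplicial set, and so is a finite CW complex. We define
$$(\Pi X)_\m=\Map(D^\m,X).$$
This is the singular complex of the space of directed maps $\Delta^\m\to X$, with the compact-open topology, and we do not distinguish between the two.

In particular the $k$-cells of $\Pi X$ are the directed cubes $I^k\to X^k$. We write $G_k$ also for the directed space which corepresents these, and define $\partial G_k$ by $\partial G_0=\emptyset$ and $\partial G_{k+1}=G_k\amalg_{\partial G_k}G_k$. The underlying map of $\partial G_k\to G_k$ is the inclusion of the boundary of a $k$-disc.

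Let $\mathcal A$ be the set of maps $\partial G_k\to G_k$, for $0\le k\le n$, and $\emptyset\to D^\m$, for all $\m$. A directed map $X\to X'$ is a \emph{weak equivalence} if it induces a weak homotopy equivalence on the spaces of $k$-cells for each $k$. It is a \emph{fibration} if
\begin{equation}\label{eq:corner}
\Map(B,X)\longrightarrow\Map(B',X)\times_{\Map(B',X')}\Map(B,X')
\end{equation}
is a Kan fibration for each $B'\to B$ in $\mathcal A$.

\begin{theorem}\label{thm:model}
These are the weak equivalences and fibrations of a cofibrantly generated model structure on $\dTop_n$. Every object is fibrant.
\end{theorem}

\begin{theorem}\label{thm:main}
The functor $\Pi:\dTop_n\to\mathcal M_n$ is the right adjoint part of a Quillen equivalence.
\end{theorem}

\section{Proof of the model structure}\label{sect:proof}

We begin with a homotopy extension property. By a \emph{side} of $\Delta^\m$ we mean a subset $\{x_j=v\}$, where $v$ is a vertex. The restriction of a directed map to this side amounts to a directed map $\Delta^{m_1}\times\dots\times\Delta^{m_{j-1}}\to X^{j-1}$.

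\begin{lemma}\label{lem:extension}
Let $f:\Delta^\m\to X$ be directed. Let $H_\sigma$, for $\sigma\in I$, be a homotopy starting at the restriction of $f$ to the union of the sides, which is at all times directed on each side. Then $H$ extends to a homotopy of $f$ through directed maps, depending continuously on $f$ and $H$.
\end{lemma}

\proof
We may suppose that each $m_j$ is positive, and we put $H_0=f$ on all of $\Delta^\m$. For $\delta\ge0$ and $u\in\Delta^m$, let $\phi_\delta(u)$ have coordinates $\cl{(1+2\delta)u_l-\delta}$. Let $o_\delta(u)$ be the least of the distances from the numbers $(1+2\delta)u_l-\delta$ to $I$. Then $\phi_\delta$ preserves strict paths. We have $o_\delta(u)\le\delta$, with equality at the vertices, and if $o_\delta(u)>0$ then $\phi_\delta(u)$ is a vertex.

Given $\tau\in I$ and $x\in\Delta^\m$, put $\delta_n=\tau$ and define, for $j=n,\dots,1$,
$$w_j=\phi_{\delta_j}(x_j),\qquad \delta_{j-1}=\delta_j-o_{\delta_j}(x_j).$$
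Put $F_\tau(x)=H_{\tau-\delta_0}(w)$. This makes sense because $w$ lies on a side if $\delta_0<\tau$. Clearly $F_0=f$. If $x_j$ is a vertex then $\delta_{j-1}=0$, so that $w_l=x_l$ for $l\le j$ and $F_\tau(x)=H_\tau(x)$.

Along a $j$-path, $\delta_j,\dots,\delta_n$ are constant, and $w$ traces out a $j$-path. Consider a time at which $F_\tau(x)\notin X^{j-1}$. None of $w_1,\dots,w_j$ is a vertex at this time or at nearby times, and so $\delta_0=\delta_j$ is constant there. Thus locally our path is $H_\sigma(w)$ for a fixed $\sigma$; and if $\sigma>0$ then $w$ stays in one side $\{x_l=v\}$ with $l>j$. By (D2), $F_\tau$ is directed.
\endproof

\begin{proposition}\label{prop:segal}
For every $X$, each map $\Map(G_k,X)\to\Map(\partial G_k,X)$ is a Kan fibration, and $\Pi X$ is an $n$-fold Segal space.
\end{proposition}

\proof
The first statement is Lemma~\ref{lem:extension} for the $k$-directed space $X^k$. More generally, restriction from $\Delta^\m$ to a single side $\{x_j=v\}$ is a fibration. Indeed, a homotopy on that side determines one on each side $\{x_l=v'\}$ with $l<j$. The lemma extends it to the other sides, in order of increasing $l$, and then to $\Delta^\m$. So the fibre products in the Segal conditions may be formed strictly.

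Let $\rho:\Delta^m\to\Delta^m$ have coordinates $\rho(u)_l=\cl{u_1+\dots+u_m-l+1}$. This is a retraction onto the union of the edges $v_{l-1}v_l$, and it preserves strict paths. If $u_l$ is $0$ or $1$ then $\rho(u)_l=u_l$. It follows that each $(1-\tau)\mathrm{id}+\tau\rho$ preserves strict paths and fixes the vertices.

Apply these maps in the $j$th variable. Directed maps given over the edges $v_{l-1}v_l$, and agreeing at the vertices, combine with $\rho$ to give a directed map on $\Delta^\m$. For $l$-paths with $l<j$ this is clear. For $l\ge j$ it follows from (D2), since $\rho(x_j)$ is in an open edge whenever the value is outside $X^{l-1}$. Thus $\rho$ provides a homotopy inverse to the Segal map. The constancy conditions hold strictly, by (ii).
\endproof

It follows that $\Map(\partial G_k,X)\simeq\partial_k\Pi X$, and that a weak equivalence induces an equivalence on every $(\Pi X)_\m$.

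\medskip\noindent{\sc Proof of Theorem~\ref{thm:model}:}
Let $\mathcal I$ and $\mathcal J$ consist of the pushout products of the maps in $\mathcal A$ with the boundary inclusions and the horn inclusions of simplices, respectively. The $\mathcal J$-injectives are the fibrations. The $\mathcal I$-injectives are the fibrations for which each map \eqref{eq:corner} is a weak equivalence. By Proposition~\ref{prop:segal} every object is fibrant and the pullbacks in \eqref{eq:corner} are homotopy pullbacks. So the $\mathcal I$-injectives are exactly the fibrations which are weak equivalences.

The underlying maps of $\mathcal I$ and $\mathcal J$ are relative CW complexes, and every topological space is small relative to inclusions \cite[Lemma~2.4.1]{Hovey}. Consider a chain of inclusions in $\dTop_n$ of sufficiently large cofinality. The unions of the skeleta and of the sets of $j$-paths satisfy (D1) and (D2), since each instance of an axiom has at most continuum many hypotheses. These unions are therefore the structure of the colimit. Hence the domains of $\mathcal I$ and $\mathcal J$ are small relative to such chains, and the small object argument applies.

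Suppose that $g:X\to X'$ has the left lifting property with respect to fibrations. As $X$ is fibrant, $g$ has a retraction $p$. The map $(X')^I\to X'\times X'$ is a fibration, by the corresponding fact for simplicial sets. Lifting against it gives a homotopy from $gp$ to the identity through directed maps, and so $g$ is a weak equivalence. The weak equivalences are closed under retracts and have the 2-out-of-3 property, and \cite[Theorem~2.1.19]{Hovey} completes the proof.
\endproof

The functor $\Pi$ has a left adjoint, sending the representable at $\m$ to $D^\m$. It sends fibrations and trivial fibrations to levelwise ones, and every object to a local object. It is therefore a right Quillen functor to $\mathcal M_n$ \cite[\S3.3]{Hirschhorn}. We obtain an adjunction $\LL\dashv\Pi$ between the underlying $\infty$-categories \cite{MG}. The functor $\LL$ sends $K\ox G_k$ and $K\ox\partial G_k$ to the directed spaces of the same names.

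Call $A\in\Seg_n$ \emph{realizable} if the unit $A\to\Pi\LL A$ is an equivalence. Since $\Pi$ is conservative, Theorem~\ref{thm:main} says exactly that every $A$ is realizable. This is classical for $n=0$. \emph{In the next two sections we take $n\ge1$, and assume Theorem~\ref{thm:main} for $n-1$.}

\section{Generators}\label{sect:generators}

Let $i:\dTop_{n-1}\to\dTop_n$ declare the whole space to be the $(n-1)$-skeleton. It is left adjoint to $X\mapsto X^{n-1}$, and it preserves the generating cofibrations and trivial cofibrations. Since $\Pi(X^{n-1})=r\Pi X$, we have $\LL i\simeq i\LL$.

We shall need an explicit description of cell attachments. Let $(K,K')$ be a compact polyhedral pair, and let $X'$ be a pushout of $X$ along the pushout product of $K'\to K$ and $\partial G_n\to G_n$. As a space, $X'$ is obtained by attaching $K\times I^n$ along $K'\times I^n\cup K\times\partial I^n$. Its skeleta below dimension $n$ are those of $X$. The complement of $X$ is the open set $U=(K\setminus K')\times(0,1)^n$, on which we have coordinates $(\kappa,y)$. A path is a $j$-path if and only if, near each time at which it is outside $X^{j-1}$, one of the following holds:
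\begin{itemize}
\item it is a $j$-path of $X$;
\item it lies in $U$, with $\kappa$ constant and $y$ a $j$-path.
\end{itemize}
Indeed, this description satisfies the axioms, and it makes the inclusion of $X$ and the characteristic maps directed. By (D2) it is the least structure which does so.

Two nearby points $u,u'$ of a simplex are joined by short strict segments to the point $z+\varepsilon(1-z)$, where $z=\max(u,u')$. So for any directed $f:\Delta^\m\to X'$, the coordinate $\kappa$ is locally constant on $f^{-1}(U)$.

The rest of this section is devoted to the following result.

\begin{proposition}\label{prop:generators}
Let $C\in\Seg_{n-1}$, and let $K$ be a compact polyhedron. Let $A$ be obtained from $iC$ by attaching $K\ox G_n$ along a map $K\ox\partial G_n\to iC$. Then $A$ is realizable.
\end{proposition}

Choose an $\mathcal I$-cell complex $Z$ in $\dTop_{n-1}$ with $\Pi Z\simeq C$. Then $\LL A$ is represented by a space $X=Z\cup(K\times I^n)$ as above, with $K'$ empty. The underlying spaces are cell complexes, and so are Hausdorff. Write $\chi:K\times I^n\to X$ for the characteristic map, and $a,b:K\times I^{n-1}\to Z$ for its restrictions to $y_n=0$ and $y_n=1$. Note that $\chi(\kappa,y',y_n)$ is independent of $y_n$ when $y'\in\partial I^{n-1}$.

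\subsection{Reduction to the top dimension}

Let $Z_m\in\dTop_{n-1}$ be obtained from $Z$ by attaching $m$ copies of $K\times I^{n-1}$ along the common boundary of $a$ and $b$. Index these copies by the coordinate functions $u_1,\dots,u_m$ on $\Delta^m$, and let the constant functions $0$ and $1$ stand for $a$ and $b$. Simplicial operators act on this set of functions by precomposition, and so $Z_\bullet$ is a simplicial object.

There are compatible maps $Z_m\times\Delta^m\to X$. They are the projection on $Z$, and on the $l$th copy they send $((\kappa,y'),u)$ to $\chi(\kappa,y',u_l)$. By the description of $j$-paths, and the local constancy of $\kappa$, they turn a directed map $\Delta^\m\to Z_m$ into a directed map $\Delta^\m\times\Delta^m\to X$. Thus, putting $Y_m=\Pi Z_m$, we obtain a map $Y\to\Pi X$ of reduced simplicial objects in $\Seg_{n-1}$.

\begin{lemma}\label{lem:corepresent}
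For $W\in\Seg_n$, the composite $\Map(\Pi X,W)\to\Map(A,W)$ with the unit is equivalent to the restriction $\Map(\Pi X,W)\to\Map(Y,W)$.
\end{lemma}

\proof
Let $\widehat G_m$ be $\partial G_{n-1}$ with one $(n-1)$-cell attached for each map $[m]\to[1]$. Then $\widehat G_0=\partial G_n$, and $Z_\bullet$ is the levelwise homotopy pushout of $Z\leftarrow K\ox\widehat G_0\to K\ox\widehat G_\bullet$. By the inductive hypothesis, $Y$ is the corresponding pushout of simplicial objects in $\Seg_{n-1}$.

The simplicial object $\widehat G_\bullet$ is itself the pushout of
$$\partial G_{n-1}\longleftarrow\Delta[1]\cdot\partial G_{n-1}\longrightarrow\Delta[1]\cdot G_{n-1},$$
where the dot denotes a levelwise copower. As $W$ is reduced, this gives $\Map(\widehat G_\bullet,W)\simeq W_{(n)}$. Therefore
$$\Map(Y,W)\simeq\Map(C,rW)\times_{\Map(K,\partial_nW)}\Map(K,W_{(n)})\simeq\Map(A,W).$$
Under this equivalence both of the maps in the statement are given by restriction to $C$ and to the family of cells $\chi$.
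\endproof

Fix a directed map $\omega:\partial G_{n-1}\to Z$. Let $T_m$ be the space of directed maps $I^{n-1}\times\Delta^m\to X$ which are given by $\omega$ on $\partial I^{n-1}\times\Delta^m$. Let $E_m$ be the space of directed cubes $I^{n-1}\to Z_m$ with boundary $\omega$. By Proposition~\ref{prop:segal} these represent $(\Pi X)^\omega$ and $Y^\omega$. Moreover $T$ is a Segal space, and $E_0=T_0$. By Lemmas~\ref{lem:fibrewise} and~\ref{lem:corepresent}, it remains to prove that \emph{$E\to T$ is an $L$-equivalence}.

\subsection{Coupons and their heights}

\begin{lemma}\label{lem:coupons}
Let $f:P\times I^n\to X$ be a family of directed cubes, indexed by any space $P$. The map $f^{-1}(U)\to P\times(0,1)^n$ sending $(p,x)$ to $(p,y)$ is a covering with finite fibres. For fixed $p$, on each sheet $\kappa$ is constant and $y_n$ is a strictly increasing function of $x_n$.
\end{lemma}

\proof
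A point of $f^{-1}(U)$ has a neighbourhood $P'\times Q$ in $f^{-1}(U)$, with $Q$ a closed box. Take distinct points of $Q$, and let $j$ be the last coordinate in which they differ. The segment between them, suitably oriented, is a $j$-path. Along it $y_j$ increases strictly, while $y_{j+1},\dots,y_n$ are constant. So $y$ is injective on $\{p\}\times Q$, and $y_n$ is there a strictly increasing function of $x_n$.

An injection of a box into $\mathbb R^n$ has local degree $\pm1$ at interior points, and this persists under small changes of $p$. Our map is therefore open, and so a local homeomorphism. It is separated. It is also proper, since $K\times Q'$ is closed in $X$ for compact $Q'\subseteq(0,1)^n$, and $I^n$ is compact. Hence it is a finite covering. The last sentence of the lemma holds locally, and then globally because a sheet and the level sets of $y_n$ in it are connected.
\endproof

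We call the sheets over $p$ the \emph{coupons} of the cube $f_p$. The \emph{height} $s(t)$ of a coupon is the value of $y_n$ on its part with $x_n=t$, extended by $0$ at earlier times and by $1$ at later times. The height is the generalized inverse of the strictly increasing function which expresses $x_n$ in terms of $y_n$. It is therefore continuous jointly in $t$ and $p$.

Now let $f\in T_m$. For $u\in\Delta^m$, the broken line from $v_0$ to $u$ to $v_m$ is strict. Restricting $f$ along these lines gives a family of cubes indexed by the contractible space $\Delta^m$, and so their coupons can be numbered consistently. On looking at the time when the line passes through $u$, we obtain a partition of $f^{-1}(U)$ into open sets $V_1,\dots,V_k$, and continuous functions $s_1,\dots,s_k:\Delta^m\to I$. We again call these the coupons and their heights.

The set $V_i$ meets the slice $I^{n-1}\times\{u\}$ just when $0<s_i(u)<1$, and we then say that it is \emph{active} at $u$. In that case $f$ maps their intersection homeomorphically onto $\{\kappa_i\}\times(0,1)^{n-1}\times\{s_i(u)\}$. Maps with numbered coupons form a covering space of $T_m$, on which the heights are jointly continuous.

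Call a continuous $s:\Delta^m\to I$ \emph{admissible} if it sends $v_0$ to $0$, $v_m$ to $1$, every vertex to $0$ or $1$, and strict paths to strict paths. Each $s_i$ is admissible. For the last condition, observe that $s_i$ is locally strictly increasing along a strict path wherever its value is in $(0,1)$, and this forces it to be monotone. An admissible function preserves the coordinatewise order: if $u\le u'$, then $(1-\varepsilon)u$ and $u'+\varepsilon(1-u')$ are joined by a strict segment.

The \emph{label} $\ell(i)$ of $V_i$ is the unique $l$ with $s_i(v_{l-1})=0$ and $s_i(v_l)=1$. If we restrict $f$ along a simplicial operator, or along a strict path between vertices, the coupons of the result are the inverse images of those $V_i$ whose height does not become constant.

The basic fact about coupons is that their heights can be changed independently.

\begin{lemma}\label{lem:heights}
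Let $f\in T_m$ have heights $s_1,\dots,s_k$, and let $w:\Delta^m\to\Delta^m$ be continuous. Let $s'_1,\dots,s'_k$ be admissible functions such that $s'_i(u)=s_i(w(u))$ whenever the latter is $0$ or $1$. Define $f'(x,u)$ to be $f(x,w(u))$, except that the coordinate $y_n$ is replaced by $s'_i(u)$ when $(x,w(u))\in V_i$. Then $f'\in T_m$, its heights are the $s'_i$, and it depends continuously on all the data.
\end{lemma}

\proof
Write $g(x,u)=f(x,w(u))$, and allow the data to vary in a family. Continuity of $f'$ is clear on $g^{-1}(U)$. Consider a net in the $i$th coupon converging to a point $z$ with $g(z)\notin U$. After passing to a subnet, its coordinates converge to some $(\kappa,y',y_n)\in K\times I^n$, whose image under $\chi$ is $g(z)$. If $y_n$ is $0$ or $1$, then $s'_i$ also converges to $y_n$. Otherwise $y'\in\partial I^{n-1}$, where $\chi$ ignores the last coordinate. In both cases the values of $f'$ converge to $g(z)=f'(z)$. This proves continuity.

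Let $j<n$, and consider a $j$-path near a time at which its image under $f'$ is outside $Z^{j-1}$. Its image under $g$ is locally either a $j$-path in $Z$, which is unchanged, or a $j$-path in one coupon. In the second case its image under $f'$ is the image under $\chi$ of a $j$-path. The condition on $n$-paths, and condition (ii) at the vertices of $\Delta^m$, follow from admissibility.
\endproof

\subsection{Synchronous simplices}

Call $f\in T_m$ \emph{synchronous} if each coupon $V_i$ is active at every $u$ with $u_{\ell(i)}=\frac12$. The synchronous maps form a simplicial subspace $S\subseteq T$. It receives the map from $E$, since the heights of a simplex coming from $E_m$ are the functions $u_{\ell(i)}$.

The advantage of $S$ over $E$ is that the map $S_m\to T_0^{m+1}$ given by the vertices is a Serre fibration, just as for $T_m$. Indeed, the extension in Lemma~\ref{lem:extension} replaces the heights $s_i$ by $s_i\phi_\tau$, and $\phi_\tau(u)_l=\frac12$ just when $u_l=\frac12$. So for a necklace $N$, both $S_N$ and $T_N$ may be formed as strict fibre products. Their points are then maps $I^{n-1}\times|N|\to X$.

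\begin{lemma}\label{lem:synchronous}
Each $E_m\to S_m$ is a homotopy equivalence.
\end{lemma}

\proof
Let $c=(\frac12,\dots,\frac12)$. All coupons of $f\in S_m$ are active at $c$. Take the slice at $c$, and on $V_i$ replace $(\kappa,y',y_n)$ by the point $(\kappa,y')$ in the copy of $K\times I^{n-1}$ indexed by $\ell(i)$. By the argument of Lemma~\ref{lem:heights}, this defines a continuous map $S_m\to E_m$. It is a retraction.

Write $l=\ell(i)$. Since $s_i$ preserves order and $f$ is synchronous, $s_i(u)=1$ implies $u_l>\frac12$, and $s_i(u)=0$ implies $u_l<\frac12$. We can therefore apply Lemma~\ref{lem:heights} in three stages.
\begin{enumerate}[(a)]
\item Take $w$ to be the identity and $s'_i(u)=\cl{s_i(u)+\tau(2u_l-1)}$, with $\tau$ increasing from $0$ to $1$.
\item Take $w(u)=c+\tau(u-c)$ and $s'_i(u)=\cl{s_i(w(u))+2u_l-1}$, with $\tau$ decreasing from $1$ to $0$.
\item Take $w$ to be constant at $c$, and deform $s'_i$ linearly to $u_l$.
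\end{enumerate}
In (a), a value in $(0,1)$ occurs only where $s_i(u)\in(0,1)$. In (b) and (c), it occurs only where $u_l\in(0,1)$. It follows that all of these functions are admissible. They lie in $(0,1)$ when $u_l=\frac12$, so the homotopy stays in $S_m$. It joins the identity to the composite $S_m\to E_m\to S_m$.
\endproof

\subsection{The colimit over necklaces}

The following result completes the proof of Proposition~\ref{prop:generators}.

\begin{proposition}
The inclusion $S\to T$ is an $L$-equivalence.
\end{proposition}

\proof
By Theorem~\ref{thm:necklace}, we must show that $\colim_NS_N\to\colim_NT_N$ is an equivalence.

\emph{Step 1: a model for the map.} For a necklace $N$, let $\Gamma(N)$ be the convex set of families of intervals $[a_e,b_e]\subseteq I$ of positive length, indexed by the steps $e$ of $N$, and subject to the following conditions. For consecutive steps $e,e'$ we require $a_e\le a_{e'}$ and $b_e\le b_{e'}$; if they meet at a joint, we also require $b_e\le a_{e'}$. Such a family determines a path in $|N|$, with coordinates $u_e(t)=\cl{(t-a_e)/(b_e-a_e)}$. This path is strict in each bead. A map of necklaces acts by giving each step the interval of the step which spans it, and this agrees with the action on paths.

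Restriction along paths gives maps $T_N\times\Gamma(N)\to T_1$, compatible with all maps of necklaces. So it gives a map to $T_1$ from the two-sided bar construction $B(T,\Nec,\Gamma)$. As each $\Gamma(N)$ is contractible, this bar construction is $\colim_NT_N$. The map is a retraction of the inclusion of $T_1$, which is an equivalence because $T$ is a Segal space. It therefore suffices to show that
$$B(S,\Nec,\Gamma)\longrightarrow T_1$$
is a weak equivalence.

We may check this over the cubes with exactly $k$ coupons. We may take $k>0$, since $S$ contains all simplices without coupons. We may also pull back to the covering space $W$ of cubes with coupons numbered $1,\dots,k$. The map then becomes $B(S,\N,\Gamma)\to W$. Here $\N$ is the category of \emph{labelled} necklaces, equipped with a function $\ell$ from $\{1,\dots,k\}$ to their steps, and $S_N$ now consists of the numbered maps with labels $\ell$.

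Assign to each vertex of a labelled necklace the set of those $i$ for which $\ell(i)$ comes before it. This identifies a labelling with a map to the nerve of the poset of subsets of $\{1,\dots,k\}$, running from the empty set to the whole set. The subsets at the joints form a chain, or equivalently an ordered partition $\beta(N)$ of $\{1,\dots,k\}$. Write $\lambda\le\mu$ if the ordered partition $\mu$ refines $\lambda$. If there is a map $N'\to N$, then $\beta(N)\le\beta(N')$.

\emph{Step 2: an open cover.} For an ordered partition $\mu=(B_1,\dots,B_r)$, let $\sigma_\mu\subseteq\mathbb R^k$ consist of those $h$ which are constant on each block and strictly increase from one block to the next. These convex sets partition $\mathbb R^k$, and $\sigma_\lambda\subseteq\overline{\sigma}_\mu$ just when $\lambda\le\mu$. For $f\in W$ put
$$J(f)=\{h\in I^k\mid 0<s_i(h_i)<1\text{ for all }i\},$$
a non-empty open box. Let $W_\mu$ consist of the $f$ for which $J(f)$ meets $\sigma_\mu$. This set is open, and $\lambda\le\mu$ implies $W_\lambda\subseteq W_\mu$.

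For fixed $f$, let $\Lambda$ be the poset of $\mu$ with $f\in W_\mu$. The sets $J(f)\cap\bigcup_{\nu\ge\mu}\sigma_\nu$, for $\mu\in\Lambda$, are non-empty, open and convex. Those containing a given point are indexed by a poset with a greatest element. Theorem~\ref{thm:cover} then shows that $\Lambda$ has the weak homotopy type of $J(f)$, and so is weakly contractible. By the same theorem, $W\simeq\colim_\mu W_\mu$.

For $\gamma\in\Gamma(N)$, let $h_i(\gamma)$ be the midpoint of the interval of $\ell(i)$. Put
$$\Gamma_\mu(N)=\{\gamma\in\Gamma(N)\mid h(\gamma)\in\overline\sigma_\mu\}.$$
This set is convex, and functorial in $N$ and $\mu$. It is non-empty just when $\beta(N)\le\mu$. Indeed $h$ increases strictly across each joint, and we can make it constant on each bead. Since $\{\mu\mid\beta(N)\le\mu\}$ has a least element, $\colim_\mu\Gamma_\mu(N)$ is contractible. So it is equivalent to $\Gamma(N)$.

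If $f\in S_N$, then $h(\gamma)\in J(f\gamma)$, because $f$ is synchronous. As $J(f\gamma)$ is open, $f\gamma$ lies in $W_\mu$ for $\gamma\in\Gamma_\mu(N)$. Our map is thus the colimit over $\mu$ of maps
\begin{equation}\label{eq:piece}
\colim_{N\in\N_\mu^\op}S_N\simeq B(S,\N,\Gamma_\mu)\longrightarrow W_\mu,
\end{equation}
where $\N_\mu$ is the full subcategory on those $N$ with $\beta(N)\le\mu$. We show that each of these is a weak equivalence.

\emph{Step 3: the source of \eqref{eq:piece}.} For $B\subseteq\{1,\dots,k\}$, let $Q_B$ be the space of cubes in $E_1$ whose coupons are numbered by $B$; thus $Q_\emptyset=E_0$. The numbered part of $E_m$ with any given labels $B\to\{1,\dots,m\}$ is a copy of $Q_B$. By Lemma~\ref{lem:synchronous}, $S_N$ is therefore the homotopy fibre product over $Q_\emptyset$ of the spaces $Q_B$ belonging to the beads of $N$. A map $N'\to N$ with $\beta(N')=\beta(N)$ merely inserts or deletes factors $Q_\emptyset$. So it induces an equivalence $S_N\to S_{N'}$.

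The chain of subsets corresponding to $\mu$ spans a simplex $\Delta[r]$. The necklaces which map into this simplex form a coreflective subcategory of $\N_\mu$: the coreflection deletes all vertices which do not lie over the chain. Within this subcategory, the subnecklaces of $\Delta[r]$ containing all its vertices are reflective: the reflection of $N$ is the one with joints $\beta(N)$. The counit of the coreflection and the unit of the reflection preserve $\beta$, and so are inverted by $S$. Reflections and coreflections are localizations, and hence cofinal. We may therefore compute the colimit over the subnecklaces of $\Delta[r]$ containing all its vertices.

These have an initial object $N_\mu=\Delta[1]\vee\dots\vee\Delta[1]$, in which every vertex is a joint. Hence the source of \eqref{eq:piece} is $S_{N_\mu}$. We may take it to be mapped to $W_\mu$ using the intervals $[\frac{j-1}r,\frac jr]$.

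\emph{Step 4: the target of \eqref{eq:piece}.} Define $c\in\sigma_\mu$ by $c_i=(j-\frac12)/r$ for $i\in B_j$. We have identified $S_{N_\mu}$ with the subspace of those $f\in W_\mu$ for which
$$c\in J(f),\qquad s_i(c_i-\tfrac1{2r})=0,\qquad s_i(c_i+\tfrac1{2r})=1\qquad(1\le i\le k).$$
Let $f_p$ be a family in $W_\mu$, indexed by a disc, whose boundary lies in this subspace. The sets $J(f_p)\cap\sigma_\mu$ are non-empty and convex, and each $h$ belongs to them for an open set of $p$. A partition of unity gives a continuous choice of $h(p)\in J(f_p)\cap\sigma_\mu$, equal to $c$ on the boundary. Reparametrize the last coordinate by the piecewise linear homeomorphism taking $c$ to $h(p)$. This is a deformation in $W_\mu$, relative to the boundary, after which $c\in J(f_p)$ for all $p$.

Now use Lemma~\ref{lem:heights} to change the heights to
$$s'_i(t)=\cl{s_i(t)+2r\tau(t-c_i)},\qquad 0\le\tau\le1.$$
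This keeps $c$ in $J(f_p)$, keeps the boundary in the subspace, and ends with the whole family in the subspace. So the inclusion of $S_{N_\mu}$ in $W_\mu$ is a weak equivalence.
\endproof

\section{Relations}\label{sect:relations}

Let $D^p$ be the unit disc. By \emph{attaching a cell of index $p$}, in either $\Seg_n$ or $\dTop_n$, we mean taking a pushout along the pushout product of $\partial D^p\to D^p$ and $\partial G_n\to G_n$. A cell of index $0$ is a generator, a cell of index $1$ is a relation, and so on.

\begin{proposition}\label{prop:relations}
Let $A'$ be obtained from an object as in Proposition~\ref{prop:generators} by attaching finitely many cells. Then $A'$ is realizable.
\end{proposition}

\proof
We use induction on the number of cells, for all $K$ at once. Let $A'$ be obtained from $A$ by attaching the last cell, with parameter disc $D=D^p$. By induction $A\simeq\Pi X$, where $X$ is obtained from $iZ$ by the corresponding attachments. In particular $rA\simeq C$, so any map $K_1\ox\partial G_n\to A$ factors through $iC$. The result of attaching $K_1\ox G_n$ along such a map can thus be obtained by enlarging $K$ to $K\amalg K_1$. By induction,
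\begin{quote}
$(*)$ attaching $K_1\ox G_n$ to $A$ gives a realizable object, for any compact polyhedron $K_1$.
\end{quote}
This settles the case $p=0$, so let $p>0$.

The object $\LL A'$ is represented by $X'=X\cup(D\times I^n)$. For $\partial D\subseteq V\subseteq D$, let $X_V\subseteq X'$ be the union of $X$ and the image of $V\times I^n$. Let $A_V$ be the pushout of $A$ along the pushout product of $\partial D\to V$ and $\partial G_n\to G_n$. There are maps $A_V\to\Pi X_V$, natural in $V$, and we must show that we have an equivalence for $V=D$.

For a non-empty finite set $R\subseteq(0,1)$, let $D_R$ consist of the points of $D$ whose norm is not in $R$. These open sets are indexed by a weakly contractible poset, and Theorem~\ref{thm:cover} gives $D\simeq\colim_RD_R$. The construction $V\mapsto A_V$ preserves weakly contractible colimits, and so
$$A'\simeq\colim_RA_{D_R}.$$

We claim that the same holds on the other side. Let $f:\Delta^\m\to X'$ be directed, and put $U=(D\setminus\partial D)\times(0,1)^n$. The parameter $\kappa$ is locally constant on $f^{-1}(U)$, so it takes only countably many values. Suppose that it takes the value $d$. Restrict $f$ along a product of strict paths between vertices, to obtain a directed cube in which this value occurs. The proof of Lemma~\ref{lem:coupons} applies to each component of the inverse image of $U$, and shows that the cube covers all of $\{d\}\times(0,1)^n$.

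It follows that $f$ lands in $X_{D_R}$ just when it misses the closed set $(D\setminus D_R)\times\{(\frac12,\dots,\frac12)\}$. This is an open condition on $f$. For a given $f$, the sets $R$ which satisfy it are the non-empty finite subsets of a non-empty set, and these form a weakly contractible poset. By Theorem~\ref{thm:cover},
$$\Pi X'\simeq\colim_R\Pi X_{D_R}$$
levelwise. Since $\Pi X'$ lies in $\Seg_n$, this is also the colimit there.

It remains to treat $V=D_R$. Let $K_1$ consist of the centre of $D$, together with one concentric sphere between each two consecutive elements of $R$. Put $V_0=\partial D\amalg K_1$. The inclusion $V_0\to D_R$ is a homotopy equivalence, so $A_{V_0}\simeq A_{D_R}$. By $(*)$ we have $A_{V_0}\simeq\Pi X_{V_0}$.

For small $\varepsilon>0$, let $V_\varepsilon$ consist of the points whose norm is at distance at least $\varepsilon$ from $R$. The map $X_{V_0}\to X_{V_\varepsilon}$ is a trivial cofibration, since $V_0\to V_\varepsilon$ is a homotopy equivalence and the inclusion of a subpolyhedron. A compact family of directed maps into $X_{D_R}$ lands in some $X_{V_\varepsilon}$, again by considering where it meets the centres of the cubes. Hence $\Pi X_{V_0}\simeq\Pi X_{D_R}$, as required.
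\endproof

\noindent{\sc Proof of Theorem~\ref{thm:main}:}
Let $X$ be obtained from $iZ$ by attaching cells, possibly infinitely many. A compact family of directed maps into $X$ lands in a finite subcomplex relative to $iZ$. Filtered colimits in $\Seg_n$ are formed levelwise. So Proposition~\ref{prop:relations} shows that $\Pi X$ is obtained from $i\Pi Z$ by the corresponding cell attachments in $\Seg_n$. As $\LL$ preserves colimits, $\Pi X$ is realizable.

Now let $A\in\Seg_n$ be arbitrary, and choose $Z$ with $\Pi Z\simeq rA$. We construct complexes $iZ=X_0\subseteq X_1\subseteq\cdots$ of this kind, with compatible maps $\Pi X_q\to A$, starting from the counit $irA\to A$. Each of these maps is inverted by $r$. To pass from $X_q$ to $X_{q+1}$, attach a cell of index $p$ for each $p\ge0$ and each homotopy class of squares from $\partial D^p\to D^p$ to $(\Pi X_q)_{(n)}\to A_{(n)}$. The boundary of the new cell is specified by the composite $D^p\to\partial_nA\simeq\partial_n\Pi X_q$. By the previous paragraph, the map to $A$ extends over $\Pi X_{q+1}$.

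Let $X$ be the union. The map $\Pi X\to A$ is an equivalence on $k$-cells for $k<n$, and by construction also for $k=n$. Thus $A\simeq\Pi X$ is realizable. This completes the induction on $n$.
\endproof

\section{Localizations of $\dTop_n$}\label{sect:localization}

The \emph{$(\infty,n)$-categories} are the complete $n$-fold Segal spaces \cite{Barwick}; this definition agrees with the other standard ones \cite{BSP,BR}. They form a reflective subcategory of $\Seg_n$. The maps inverted by the reflection are the \emph{Dwyer--Kan equivalences}: those which are essentially surjective on objects and, inductively, Dwyer--Kan equivalences on homs. This is the analogue of the definition of triequivalence. We call a directed map $g$ a Dwyer--Kan equivalence if $\Pi g$ is one.

By a \emph{weak $n$-category} we mean an $(\infty,n)$-category in which the space of $n$-cells with any given boundary is equivalent to a set. Call an $n$-directed space a \emph{directed $n$-type} if its spaces of directed $n$-cubes with given boundary have this property.

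\begin{theorem}\label{thm:dhh}
The functor sending $X$ to the completion of $\Pi X$ exhibits the $\infty$-category of $(\infty,n)$-categories as the localization of $\dTop_n$ at the Dwyer--Kan equivalences. It likewise exhibits the $\infty$-category of weak $n$-categories as the localization of the full subcategory of directed $n$-types.
\end{theorem}

\proof
By Theorem~\ref{thm:main}, $\Pi:\dTop_n\to\Seg_n$ is the localization at the weak equivalences. Completion is a further localization, and this gives the first statement.

The directed $n$-types are closed under weak equivalence. Mapping spaces in the localization of a model category are computed by three-arrow zigzags whose outer arrows are weak equivalences \cite{DK}, and such zigzags between directed $n$-types involve only directed $n$-types. So their localization at the weak equivalences is the corresponding full subcategory of $\Seg_n$. Completion does not change the space of $n$-cells with a given boundary, and every boundary in the completion is equivalent to one coming from the original object. It therefore restricts to a reflection of this subcategory onto the weak $n$-categories.
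\endproof

The next statement describes functors in topological terms, and relates our theorem to the undirected homotopy hypothesis.

\begin{corollary}
Let $X$ be a cofibrant $n$-directed space.
\begin{enumerate}[(i)]
\item For every $n$-directed space $X'$, the map $\Map(X,X')\to\Map(\Pi X,\Pi X')$ is an equivalence. In particular, if $\Pi X'$ is complete, the homotopy classes of directed maps $X\to X'$ are the equivalence classes of functors from the completion of $\Pi X$ to $\Pi X'$.
\item The underlying topological space of $X$ is the classifying space of $\Pi X$.
\end{enumerate}
\end{corollary}

\proof
The objects $(X')^{\Delta^p}$ form a simplicial resolution of $X'$, so $\Map(X,X')$ is the derived mapping space. Thus (i) follows from Theorem~\ref{thm:main}.

The underlying space functor sends $\mathcal I$ and $\mathcal J$ to cofibrations and trivial cofibrations. Its right adjoint sends a space $P$ to the directed space with $P^0=P$. Under Theorem~\ref{thm:main} this right adjoint is the inclusion of constant objects $\mathcal S\to\Seg_n$, whose left adjoint is by definition the classifying space. This gives (ii).
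\endproof

\begin{remark}
The localization in Theorem~\ref{thm:dhh} is one of $\infty$-categories. I do not claim that the Dwyer--Kan equivalences are the weak equivalences of a second Quillen model structure on $\dTop_n$. The usual construction of Bousfield localizations requires left properness, and Gaucher \cite{Gaucher-proper} has shown that this fails for his closely related model category in dimension $1$.
\end{remark}

\end{document}
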